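\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}

\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\Spc}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
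\newcommand{\I}[1]{\mathsf{#1}}
\newcommand{\Univ}{\mathsf{\Omega}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\gp}{\mathrm{gpd}}
\newcommand{\LPr}{\operatorname{Pr}^{\mathrm L}}
\newcommand{\LTop}{\operatorname{Top}^{\mathrm L}}
\newcommand{\RTop}{\operatorname{Top}^{\mathrm R}_\infty}
\newcommand{\IFun}{\underline{\mathsf{Fun}}}
\newcommand{\IPSh}{\underline{\mathsf{PSh}}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Shv}{Sh}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\colim}{colim}

\title{Purity and descent in higher topos theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all geometric morphisms of $\infty$-topoi along which presentable internal categories descend. For $f\colon\XX\to\BB$, effective descent holds if and only if base change along $f$ is conservative, and this is the case if and only if some locally contractible surjection onto $\BB$ factors through $f$. This is the counterpart in higher topos theory of Joyal and Tierney's descent theorem for sup-lattices. As applications, we show that $\infty$-topoi descend along these morphisms, and that the classical theory of open surjections breaks down even over the point: there are a non-empty $\infty$-topos $\XX$ and an $\infty$-topos $\YY$, different from the point, such that the projection $\XX\times\YY\to\XX$ is an equivalence.
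\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Motivation and main results}
Joyal and Tierney \cite{JT} based their Galois theory of topoi on an analogy with commutative algebra, in which frames are rings and sup-lattices are modules. At its centre stands a descent theorem: modules descend along a map of frames precisely if that map is \emph{pure}, i.e.\ remains injective after tensoring with any module. The descent theorem for open surjections of $1$-topoi is derived from this statement.

Over an $\infty$-topos $\BB$, the role of modules is played by the \emph{presentable $\BB$-categories} of Martini and Wolf \cite{MW}. These form a symmetric monoidal $\infty$-category $\LPr(\BB)$ whose unit is the universe $\Univ$. A geometric morphism $f\colon\XX\to\BB$ is encoded by a $\BB$-topos $\I X$, and fibre products over $\BB$ are computed by the tensor product. Martini and Wolf also show that $f$ is \emph{smooth}, in the sense that it stably satisfies smooth base change, exactly when it is \emph{locally contractible}, in the sense that $\const\colon\Univ\to\I X$ has a left adjoint.

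In this paper we prove the descent theorem for this theory. Every geometric morphism induces a base change functor $f^\ast\colon\LPr(\BB)\to\LPr(\XX)$. Let $\XX_\bullet$ be the \v Cech nerve of $f$, and call a geometric morphism a \emph{surjection} if its inverse image functor is conservative. Our main result is:

\begin{introthm}\label{thm:A}
For a geometric morphism $f\colon\XX\to\BB$ with associated $\BB$-topos $\I X$, the following are equivalent:
\begin{enumerate}
\item $f$ is of effective descent for presentable categories, i.e.\ $\LPr(\BB)\to\lim_{\Delta}\LPr(\XX_\bullet)$ is an equivalence;
\item the functor $f^\ast\colon\LPr(\BB)\to\LPr(\XX)$ is conservative;
\item $f$ is \emph{pure}: for every presentable $\BB$-category $\I D$, the functor $\const\otimes\I D\colon\I D\to\I X\otimes\I D$ is conservative on global sections;
\item there is a cover $A\onto1$ in $\BB$ such that $\const\colon\pi_A^\ast\Univ\to\pi_A^\ast\I X$ has a retraction in $\LPr(\BB_{/A})$;
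\item there is a smooth surjection $\YY\to\BB$ that factors through $f$.
\end{enumerate}
\end{introthm}

Thus smooth surjections account for all descent of presentable categories. No assumption on hypercompleteness, points or cardinalities is made. The theorem is special to topoi, in that purity does not imply descent for general maps of presentably symmetric monoidal $\infty$-categories. For instance, extension of scalars along $\mathbb Z\to\mathbb Z[1/p]\times\mathbb F_p$ is conservative on every $\mathbb Z$-linear presentable stable $\infty$-category, although the limit of the derived Amitsur complex is $\mathbb Z[1/p]\times\mathbb Z_p$.

The difficult part of Theorem~\ref{thm:A} is to produce a smooth surjection out of condition~(3). Joyal and Tierney use the duality that sends a sup-lattice to its opposite. That duality is not available here, since the opposite of a presentable category is rarely presentable. Nevertheless $\Univ^\op$ is cocomplete, and purity can still be tested against it. Doing so yields a transfinite tower of approximations to a \emph{distribution}, i.e.\ to a cocontinuous functor $\I X\to\Univ$. We do not need this tower to converge: a pigeonhole argument extracts an actual distribution from it. We then show that every distribution is the relative shape of a smooth morphism.

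\subsection*{Applications}
Our first application concerns relative $\infty$-topoi. It applies in particular to all smooth surjections.

\begin{introthm}\label{thm:B}
Let $f\colon\XX\to\BB$ be pure. Then every base change of $f$ is pure, and forming fibre products induces an equivalence
\[
(\RTop)_{/\BB}\simeq\lim_\Delta\,(\RTop)_{/\XX_\bullet}.
\]
Moreover, for every $\YY\to\BB$ the inverse image functors induce an equivalence of $\infty$-categories $\YY\simeq\lim_\Delta\YY\times_\BB\XX_\bullet$.
\end{introthm}

For $1$-topoi, open surjections are stable under base change and of effective descent \cite{JT}. The basic example is the map from any non-empty $1$-topos to the point. Our method shows that even this example has no analogue for $\infty$-topoi.

\begin{introthm}\label{thm:C}
Let $\XX$ be the $\infty$-topos of sheaves on a non-trivial atomless complete Boolean algebra. Then there is an $\infty$-topos $\YY\not\simeq\Spc$ such that the projection $\XX\times\YY\to\XX$ is an equivalence. The other projection $\XX\times\YY\to\YY$ is not a surjection.
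\end{introthm}

In the language of set theory, every non-trivial forcing turns some $\infty$-topos other than the point into the point. Theorem~\ref{thm:A} also shows that presentable categories do not descend along finite closed covers, and that their equivalences cannot be detected on stalks even over the real line (Example~\ref{ex:closed}). We do not determine the exact class of morphisms along which $\infty$-topoi themselves descend.

\subsection*{Other related work}
Besides \cite{JT}, the equivalence of purity and descent is known for commutative rings and for commutative monoids in $\ast$-autonomous categories, see Mesablishvili \cite{Mes}. Testing purity against a dual object is the idea behind these results. Descent for $1$-topoi was studied further by Moerdijk \cite{Moe} and by Moerdijk and Vermeulen \cite{MV}. In the stable setting, Mathew \cite{Mat} proved descent for presentable modules along descendable maps.

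For $1$-topoi, the relation between base change and tensor products of cocomplete categories goes back to Pitts \cite{Pit}. Distributions were introduced by Lawvere, and the construction in \S\,\ref{sec:smooth} adapts the complete spreads of Bunge and Funk \cite{BF}. The approximation of cocomplete $\infty$-categories by presentable ones appears in work of Stefanich \cite{Ste}, and the tower in \S\,\ref{sec:existence} is a variant of the terminal sequence of an endofunctor \cite{Wor}. Theorem~\ref{thm:C} uses the $\infty$-topoi of parametrised objects proposed by Joyal and constructed by Hoyois \cite{Hoy}.

\section{Background on $\BB$-category theory}

This section fixes notation and states the results of \cite{MW} on which the proofs rely.

\subsection{Conventions and notation}
We adopt the universes of \cite{MW}, and with them the terms \emph{small} and \emph{large}. A (large) $\BB$-category is a sheaf of (large) $\infty$-categories on $\BB$. We write $\Gamma\I D=\I D(1)$, and $\pi_A^\ast\I D$ for the restriction of $\I D$ to $\BB_{/A}$. An object \emph{in context $A$} is an object of $\I D(A)$. The universe is $\Univ=\Univ_\BB=\BB_{/-}$. A \emph{cover} is an effective epimorphism.

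We write $\IFun(\I C,\I D)$ for the functor $\BB$-category, $\IPSh(\I C)=\IFun(\I C^\op,\Univ)$ for presheaves, and $h$ for the Yoneda embedding. The superscript $\cc$ singles out the cocontinuous functors. The symbols $\Fun_\BB$ and $\PSh_\BB$ denote the corresponding $\infty$-categories of global sections. Cocontinuity is always meant in the internal sense.

\subsection{Presentable $\BB$-categories}
We shall use the following facts.

\begin{enumerate}
\item[(P1)] A large $\BB$-category $\I D$ is cocomplete if and only if each $\I D(A)$ is cocomplete and the transition functors $s^\ast$ preserve colimits and have left adjoints $s_!$ satisfying base change. It is presentable if and only if, in addition, each $\I D(A)$ is presentable. A functor is cocontinuous if and only if it preserves colimits section-wise and commutes with the $s_!$. Small limits and colimits exist in $\LPr(\BB)$, and the evaluation functors $\LPr(\BB)\to\LPr_\infty$ preserve both \cite[Theorem~2.4.2.5, \S\,2.4.4]{MW}.

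\item[(P2)] For small $\I C$, the $\BB$-category $\IPSh(\I C)$ is the free cocompletion of $\I C$. Any small family of maps in a presentable $\BB$-category can be universally inverted in $\LPr(\BB)$. Every presentable $\I N$ fits into a pushout
\begin{equation}\label{eq:presentation}
\begin{tikzcd}
\IPSh(\I S)\arrow[r,"w"]\arrow[d,"\gamma"']&\IPSh(\I C)\arrow[d,"L"]\\
\IPSh(\I S^\gp)\arrow[r,"v"]&\I N
\end{tikzcd}
\end{equation}
in $\LPr(\BB)$, where $\I C$ and $\I S$ are small, $L$ is a Bousfield localisation, and $\gamma$ is induced by the groupoidification $\I S\to\I S^\gp$. Restriction along the latter functor is fully faithful \cite[Corollary~2.4.3.2, Remark~2.4.4.12]{MW}.

\item[(P3)] Cocomplete large $\BB$-categories carry a closed symmetric monoidal structure $\otimes$ with unit $\Univ$ and internal hom $\IFun^\cc$. It is defined by a universal bilinear functor $\boxtimes\colon\I D\times\I E\to\I D\otimes\I E$, and it restricts to $\LPr(\BB)$ \cite[\S\S\,2.6.1--2.6.2]{MW}. By (P1) and (P2) so does the internal hom. Hence $\otimes$ preserves colimits in $\LPr(\BB)$ in each variable.

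\item[(P4)] For presentable $\I D$, the bilinear functor $(F,d)\mapsto F(-)\otimes d$ induces an equivalence $\IPSh(\I C)\otimes\I D\simeq\IFun(\I C^\op,\I D)$ \cite[Lemma~2.6.2.12]{MW}.

\item[(P5)] For presentable $\I D$, the Yoneda embedding induces an equivalence $\I D^\op\simeq\IFun^\cc(\I D,\Univ^\op)$ \cite[Proposition~2.4.5.3]{MW}. Under it, precomposition with a cocontinuous functor corresponds to the opposite of its right adjoint.

\item[(P6)] Let $\I K$ be small and let $R$ be a small set of small cocones in $\I K$, in arbitrary contexts. There is a presentable $\BB$-category $\I C_{\I K,R}$ such that, for every cocomplete $\I E$, cocontinuous functors $\I C_{\I K,R}\to\I E$ are the same as functors $\I K\to\I E$ that carry the members of $R$ to colimit cocones \cite[Proposition~A.4.2]{MW}.
\end{enumerate}

\subsection{$\BB$-topoi}
The $\BB$-topos associated with $f\colon\XX\to\BB$ is $\I X=\XX_{/f^\ast(-)}$. Left exact cocontinuous functors between $\BB$-topoi are called \emph{algebraic}, and they form the subcategory $\LTop(\BB)\subset\LPr(\BB)$.

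\begin{enumerate}
\item[(T1)] The assignment $f\mapsto\I X$ is an equivalence $(\RTop)_{/\BB}\simeq\LTop(\BB)^\op$. The $\BB$-topoi are precisely the left exact accessible localisations of presheaf $\BB$-categories. Limits in $\LTop(\BB)$ exist and are computed section-wise \cite[Theorems~3.2.5.1 and 3.2.3.1, Proposition~3.2.6.1]{MW}.

\item[(T2)] The functors $-\boxtimes1$ and $1\boxtimes-$ exhibit $\I X\otimes\I Y$ as the coproduct in $\LTop(\BB)$ \cite[Proposition~3.2.7.1]{MW}. Moreover $x\boxtimes y\simeq(x\boxtimes1)\times(1\boxtimes y)$. Indeed, for free $\BB$-topoi $\boxtimes$ is the external product of presheaves, and the cited proof obtains the general case from this one by left exact localisation.

\item[(T3)] A geometric morphism $g\colon\YY\to\BB$ is smooth if and only if $\const\colon\Univ\to\I Y$ has a left adjoint. Equivalently, $g^\ast\colon\BB\to\YY$ has a left adjoint $g_!$ for which the maps $g_!(g^\ast B\times_{g^\ast A}y)\to B\times_Ag_!y$ are equivalences \cite[Remark~3.3.1.3, Theorem~3.3.3.2]{MW}.

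\item[(T4)] The adjunction $\colim\dashv\diag$ between $\PSh_\BB(\I C)$ and $\BB$ satisfies the formula in (T3). If $p\colon\I P\to\I C$ is the left fibration classified by $F\colon\I C\to\Univ$, then the cocontinuous extension $\IPSh(\I C)\to\Univ$ of $F$ is $\colim\circ\,p^\ast$ \cite[Lemmas~2.3.4.5 and 2.3.4.3]{MW}.
\end{enumerate}

\section{Base change for presentable $\BB$-categories}

In \S\,\ref{sec:basechange} we construct the functor $f^\ast\colon\LPr(\BB)\to\LPr(\XX)$ and express it through the tensor product. In \S\,\ref{sec:BC} we compare it with the fibre product of $\infty$-topoi and deduce the Beck--Chevalley condition for every pullback square.

\subsection{The base change functor}\label{sec:basechange}
For a geometric morphism $f\colon\XX\to\BB$ and an $\XX$-category $\I E$, put $(f_\ast\I E)(A)=\I E(f^\ast A)$. In particular $\I X=f_\ast\Univ_\XX$. We write $f^{-1}$ for the left adjoint of $f_\ast$ on small internal categories. By (P1), we obtain a functor $f_\ast\colon\LPr(\XX)\to\LPr(\BB)$ that preserves small limits and colimits.

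\begin{proposition}\label{prop:basechange}
The functor $f_\ast\colon\LPr(\XX)\to\LPr(\BB)$ has a left adjoint $f^\ast$. There is a natural equivalence $\kappa\colon\I X\otimes\I D\simeq f_\ast f^\ast\I D$ that identifies $1\boxtimes-$ with the adjunction unit.
\end{proposition}

\begin{proof}
For a presentable $\XX$-category $\I E$, cocontinuous functors $\IPSh_\BB(\I C)\to f_\ast\I E$ correspond to functors $f^{-1}\I C\to\I E$. Thus the left adjoint exists at $\IPSh_\BB(\I C)$, with value $\IPSh_\XX(f^{-1}\I C)$. By \eqref{eq:presentation} it exists everywhere.

The functor $f_\ast$ preserves products and carries multilinear functors to multilinear functors. It is therefore lax symmetric monoidal for $\otimes$. Using the unit $\eta$, define $\kappa$ as the composite
\[
f_\ast\Univ_\XX\otimes\I D\to f_\ast\Univ_\XX\otimes f_\ast f^\ast\I D\to f_\ast(\Univ_\XX\otimes f^\ast\I D)\simeq f_\ast f^\ast\I D.
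\]
Then $\kappa(x\boxtimes d)\simeq x\otimes\eta(d)$, and in particular $\kappa(1\boxtimes-)\simeq\eta$. Both sides preserve colimits in $\I D$, so we may assume $\I D=\IPSh_\BB(\I C)$. In this case $f_\ast f^\ast\I D\simeq\IFun(\I C^\op,\I X)$, and $\eta$ is postcomposition with $\const$ by \cite[Lemma~3.2.8.6]{MW}. Hence $\kappa$ classifies $(x,F)\mapsto x\times\const F(-)\simeq F(-)\otimes x$, and it is an equivalence by (P4).
\end{proof}

Passing to left adjoints in the functor $\BB\mapsto\LPr(\BB)$, $f\mapsto f_\ast$, makes $\LPr(-)$ a presheaf on $\RTop$. This is the presheaf that appears in Theorem~\ref{thm:A}. For the \'etale morphism $\BB_{/A}\to\BB$, the left adjoint is the restriction functor $\pi_A^\ast$ \cite[proof of Proposition~2.4.4.10]{MW}.

\subsection{The Beck--Chevalley condition}\label{sec:BC}

\begin{proposition}\label{prop:topoi}
Let $\I Y$ be the $\BB$-topos associated with $\YY\to\BB$, and let $\I Y'$ be the $\XX$-topos associated with $\XX\times_\BB\YY\to\XX$. Then the algebraic morphism $q\colon\I Y\to f_\ast\I Y'$ given by the projection transposes to an equivalence $\hat q\colon f^\ast\I Y\simeq\I Y'$.
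\end{proposition}

\begin{proof}
The composite $f_\ast(\hat q)\kappa\colon\I X\otimes\I Y\to f_\ast\I Y'$ classifies the bilinear functor $(x,y)\mapsto\const(x)\times q(y)$. By (T1), $f_\ast\I Y'$ is the coproduct of $\I X$ and $\I Y$. By (T2), the resulting equivalence $\I X\otimes\I Y\simeq f_\ast\I Y'$ classifies the same bilinear functor. Thus $f_\ast(\hat q)$ is an equivalence, and so is $\Gamma(\hat q)$.

For $V\in\XX$, the restriction $\pi_V^\ast\hat q$ is the corresponding map for the composite $\XX_{/V}\to\BB$. The same argument therefore shows that $\hat q(V)$ is an equivalence.
\end{proof}

Consequently $f^\ast\dashv f_\ast$ restricts to the subcategories $\LTop(-)$, where it recovers the adjunction between fibre product and composition with $f$.

\begin{corollary}\label{cor:BC}
For every pullback square of $\infty$-topoi
\[
\begin{tikzcd}
\XX'\arrow[r,"g'"]\arrow[d,"f'"']&\XX\arrow[d,"f"]\\
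\BB'\arrow[r,"g"]&\BB,
\end{tikzcd}
\]
the mate $g^\ast f_\ast\to f'_\ast g'^\ast$ is an equivalence of functors $\LPr(\XX)\to\LPr(\BB')$.
\end{corollary}

\begin{proof}
All four functors preserve colimits. By \eqref{eq:presentation}, it suffices to evaluate at an $\XX$-topos $\I E$, associated with some $\EE\to\XX$. The mate is the transpose of $f_\ast(\eta)\colon f_\ast\I E\to f_\ast g'_\ast g'^\ast\I E\simeq g_\ast f'_\ast g'^\ast\I E$. By Proposition~\ref{prop:topoi} for $g'$, this map is the algebraic morphism given by the projection
\[
\BB'\times_\BB\EE\simeq\XX'\times_\XX\EE\to\EE.
\]
By the same proposition for $g$, its transpose is an equivalence.
\end{proof}

\section{Distributions}

This section contains the main constructions. In \S\,\ref{sec:opposite} we study tensor products with the opposite of a presentable $\BB$-category. We use them in \S\,\ref{sec:existence} to produce cocontinuous functors, and in \S\,\ref{sec:smooth} we turn distributions into smooth morphisms.

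\subsection{The opposite of a presentable $\BB$-category}\label{sec:opposite}
Fix a presentable $\BB$-category $\I M$. Since $\I M$ is complete, $\I M^\op$ is cocomplete, and we may tensor with it by (P3). For a map $\varphi\colon\I E'\to\I E$ in $\LPr(\BB)$, let $\varphi^\ast\colon\IFun^\cc(\I E,\I M)\to\IFun^\cc(\I E',\I M)$ be precomposition and let $\varphi_\ast$ be its right adjoint.

\begin{lemma}\label{lem:dual}
For every presheaf $\BB$-category $\I E$ there is an equivalence
\[
\I E\otimes\I M^\op\simeq\IFun^\cc(\I E,\I M)^\op.
\]
If $\varphi$ is a cocontinuous functor between presheaf $\BB$-categories, these equivalences identify $\varphi\otimes\I M^\op$ with $(\varphi_\ast)^\op$.
\end{lemma}

\begin{proof}
Put $\I E^\vee=\IFun^\cc(\I E,\Univ)$. By (P4), the canonical map $\I E^\vee\otimes\I D\to\IFun^\cc(\I E,\I D)$ is an equivalence for every presentable $\I D$. Hence $\I E$ is dualisable with dual $\I E^\vee$. Using (P5), we obtain equivalences
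\begin{align*}
\I E\otimes\I M^\op&\simeq\IFun^\cc(\I E^\vee,\IFun^\cc(\I M,\Univ^\op))\\
&\simeq\IFun^\cc(\I E^\vee\otimes\I M,\Univ^\op)\simeq\IFun^\cc(\IFun^\cc(\I E,\I M),\Univ^\op)
\end{align*}
that are natural in $\I E$. Both claims follow by applying (P5) to $\IFun^\cc(\I E,\I M)$.
\end{proof}

Purity is a condition on presentable $\BB$-categories only. To apply it to $\I M^\op$ we need the following approximation.

\begin{construction}\label{constr:approx}
Let $I$ be the large poset of pairs $i=(\I K,R)$, where $\I K\subset\I M^\op$ is a small full subcategory and $R$ is a small set of small colimit cocones of $\I M^\op$, in arbitrary contexts, that factor through $\I K$. As $\I M$ is locally small, any small family of objects spans a small full subcategory. Hence every small subset of $I$ has an upper bound.

Put $\I C_i=\I C_{\I K,R}$ as in (P6). By their universal properties, the $\I C_i$ form a diagram $I\to\LPr(\BB)$ with compatible cocontinuous functors $\I C_i\to\I M^\op$.
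\end{construction}

\begin{lemma}\label{lem:approx}
For every presentable $\I N$, the functor $\colim_{i\in I}\Gamma(\I N\otimes\I C_i)\to\Gamma(\I N\otimes\I M^\op)$ is an equivalence, where the colimit is formed in large $\infty$-categories.
\end{lemma}

\begin{proof}
Colimits of large $\infty$-categories indexed by $I$ commute with small limits. Thus $I$-indexed colimits of large $\BB$-categories are computed section-wise.

Consider such a colimit of cocomplete $\BB$-categories along cocontinuous functors. Every small diagram in one of its sections lifts to some stage, and the functors $s_!$ are compatible with the transition maps. By (P1), the colimit is cocomplete, the functors from the stages are cocontinuous, and a functor out of the colimit is cocontinuous precisely if it is so on every stage. It is therefore also the colimit among cocomplete $\BB$-categories.

Now $\I M^\op$ is the section-wise colimit of the subcategories $\I K$, and each of its small colimit cocones occurs in some $R$. By (P6), $\I M^\op$ is thus the colimit of the $\I C_i$ among cocomplete $\BB$-categories. The functor $\I N\otimes-$ preserves this colimit because it has a right adjoint. The claim follows by taking global sections.
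\end{proof}

\subsection{Existence of cocontinuous functors}\label{sec:existence}
Let $\I N$ and $\I M$ be presentable $\BB$-categories and let $n\in\Gamma\I N$. The opposite of $n\boxtimes-$ is a functor
\[
\rho\colon\Gamma\I M\to\Gamma(\I N\otimes\I M^\op)^\op
\]
that preserves small limits. Our aim is to prove:

\begin{proposition}\label{prop:key}
Let $m\in\Gamma\I M$, and let $\GG$ be a small set of objects of $\Gamma\I M$. Then there is a map $t\colon m'\to m$ in $\Gamma\I M$ such that
\begin{enumerate}
\item $\rho(t)$ admits a section;
\item for every $G\in\GG$ and every $u\colon G\to m'$, there is a cocontinuous functor $\mu\colon\I N\to\I M$ such that $tu$ factors through $\mu(n)$.
\end{enumerate}
\end{proposition}

The proof rests on a lemma about ordinary presentable $\infty$-categories. Let $T\colon\PP\to\QQ'$ be a colimit-preserving functor between presentable $\infty$-categories, and let $\QQ\subset\QQ'$ be a presentable full subcategory that is closed under colimits. Call a map in $\PP$ \emph{admissible} if its image under $T$ factors through an object of $\QQ$.

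Let $\lambda$ be a small regular cardinal such that $\PP$, $\QQ$ and $\QQ'$ are $\lambda$-compactly generated, and such that $T$ and the inclusion of $\QQ$ preserve $\lambda$-compact objects. There are arbitrarily large such $\lambda$.

\begin{lemma}\label{lem:pigeonhole}
Let $(F_\alpha)$ be an inverse system in $\PP$, indexed by the small ordinals, in which every map $F_{\alpha+1}\to F_\alpha$ is admissible. Then there is a small ordinal $\theta$ with the following property: for every map $H\to F_\theta$ with $H$ $\lambda$-compact, the composite $H\to F_0$ factors through an object $F$ with $TF\in\QQ$.
\end{lemma}

\begin{proof}
We first show that an admissible map $H\to E$ with $\lambda$-compact source factors as $H\to H'\to E$, where $H'$ is $\lambda$-compact and $H\to H'$ is admissible. Choose a factorisation $TH\to Q\to TE$ with $Q\in\QQ$. Since $TH$ is $\lambda$-compact, we may take $Q$ to be $\lambda$-compact. Write $E$ as a $\lambda$-filtered colimit of $\lambda$-compact objects $H'$ under $H$. Then $Q\to TE$ lifts to some $TH'$. The two resulting maps $TH\to TH'$ become homotopic in $TE$, hence at a later stage of the colimit. That stage is as required.

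Let $\KK_\alpha$ be the set of equivalence classes of those objects $H\to F_0$ of $\PP_{/F_0}$ which have $\lambda$-compact source and admit a lift to $F_\alpha$. These sets are small and decrease with $\alpha$. Hence $\KK_\theta=\KK_{\theta+1}$ for some small ordinal $\theta$.

Suppose that $H_0\to F_0$ lies in $\KK_\theta$. It then lifts to $F_{\theta+1}$, so there is an admissible map $H_0\to F_\theta$ over $F_0$. By the first paragraph, this yields an admissible map $H_0\to H_1$ over $F_0$ with $H_1\in\KK_\theta$. Repeating the argument gives a sequence of admissible maps $H_0\to H_1\to H_2\to\cdots$ over $F_0$. Let $F$ be its colimit. Then $TF$ is the colimit of a sequence
\[
TH_0\to Q_0\to TH_1\to Q_1\to\cdots
\]
with $Q_j\in\QQ$, so that $TF\simeq\colim_jQ_j\in\QQ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose a presentation \eqref{eq:presentation} of $\I N$, and consider the presentable $\infty$-categories
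\[
\PP=\Fun^\cc_\BB(\IPSh(\I C),\I M),\quad
\QQ'=\Fun^\cc_\BB(\IPSh(\I S),\I M),\quad
\QQ=\Fun^\cc_\BB(\IPSh(\I S^\gp),\I M).
\]
Put $T=w^\ast$, and regard $\QQ$ as a full subcategory of $\QQ'$ by means of $\gamma^\ast$. Both functors preserve colimits. Since \eqref{eq:presentation} is a pushout, every $F\in\PP$ with $TF\in\QQ$ is of the form $\mu L$ for a cocontinuous $\mu\colon\I N\to\I M$.

Choose a cocontinuous functor $e\colon\Univ\to\IPSh(\I C)$ with $Le(1)\simeq n$. Then $e^\ast\colon\PP\to\Gamma\I M$ carries $\mu L$ to $\mu(n)$.

By Lemma~\ref{lem:dual}, the functors $L\otimes\I M^\op$ and $v\otimes\I M^\op$ induce functors
\[
\Psi\colon\PP\to\Gamma(\I N\otimes\I M^\op)^\op,\qquad\Psi'\colon\QQ\to\Gamma(\I N\otimes\I M^\op)^\op
\]
that preserve small limits and satisfy
\[
\Psi w_\ast\simeq\Psi'\gamma_\ast,\qquad\Psi e_\ast\simeq\rho.
\]

For $F\in\PP$, define $F^+$ by the pullback
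\[
\begin{tikzcd}
F^+\arrow[r]\arrow[d]&w_\ast\gamma^\ast\gamma_\ast w^\ast F\arrow[d,"w_\ast\epsilon"]\\
F\arrow[r]&w_\ast w^\ast F,
\end{tikzcd}
\]
where the lower map is the unit and $\epsilon$ is the counit of $\gamma^\ast\dashv\gamma_\ast$. Transposing the square shows that $TF^+\to TF$ factors through $\gamma^\ast\gamma_\ast w^\ast F$. So $F^+\to F$ is admissible. As $\gamma^\ast$ is fully faithful, $\gamma_\ast\epsilon$ is an equivalence. Hence $\Psi$ inverts $w_\ast\epsilon$, and therefore also its base change $F^+\to F$.

Define an inverse system by
\[
F_0=e_\ast m,\qquad F_{\alpha+1}=F_\alpha^+,\qquad F_\beta=\lim_{\alpha<\beta}F_\alpha\quad\text{for limit ordinals }\beta.
\]
Since $\Psi$ preserves small limits, induction shows that it inverts all maps in this system. Choose $\lambda$ as above, large enough that the members of $\GG$ are $\lambda$-compact, and let $\theta$ be given by Lemma~\ref{lem:pigeonhole}. We put $m'=e^\ast F_\theta$ and let $t\colon m'\to m$ be the transpose of $F_\theta\to F_0$.

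The map $F_\theta\to F_0$ factors as $F_\theta\to e_\ast m'\to e_\ast m$, where the second map is $e_\ast t$. The composite is inverted by $\Psi$, so $\rho(t)\simeq\Psi(e_\ast t)$ has a section. This proves (1).

For (2), write $F_\theta$ as a $\lambda$-filtered colimit of $\lambda$-compact objects. Since $e^\ast$ preserves colimits, $u$ factors through $e^\ast H$ for one such object $H\to F_\theta$. By the choice of $\theta$, the map $H\to F_0$ factors through an object of the form $\mu L$. Hence $tu$ factors through $e^\ast(\mu L)\simeq\mu(n)$.
\end{proof}

\subsection{Distributions and smooth morphisms}\label{sec:smooth}

\begin{definition}
A \emph{distribution} on a $\BB$-topos $\I X$ is a cocontinuous functor $\mu\colon\I X\to\Univ$. It has \emph{full support} if $\mu(1)\to1$ is a cover in $\BB$.
\end{definition}

If $q\colon\YY\to\XX$ is a geometric morphism such that $g=fq$ is smooth, then (T3) gives a distribution on $\I X$ whose underlying functor is $g_!q^\ast$. Conversely:

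\begin{proposition}\label{prop:spread}
For every distribution $\mu$ on $\I X$, there is a geometric morphism $q\colon\YY\to\XX$ such that $g=fq$ is smooth and $g_!q^\ast\simeq\Gamma(\mu)$.
\end{proposition}

To prove this, choose a left exact accessible localisation $L\colon\IPSh(\I C)\to\I X$. Let $p\colon\I P\to\I C$ be the left fibration classified by $\mu_0=\mu Lh$. By (T4) we have
\begin{equation}\label{eq:mu}
\colim\circ\,p^\ast\simeq\mu L.
\end{equation}

\begin{lemma}\label{lem:spread}
Let $\sigma\colon F\to G$ be a map in $\PSh_\BB(\I C)$ that is inverted by $L$. Then the functor $\colim\colon\PSh_\BB(\I P)\to\BB$ inverts every base change of $p^\ast\sigma$.
\end{lemma}

\begin{proof}
The $\infty$-topos $\PSh_\BB(\I P)$ is generated under colimits by the objects $(\pi_A)_!h(x)$, where $x$ is an object of $\I P$ in context $A$. As colimits are universal, it is enough to treat base change along a map $(\pi_A)_!h(x)\to p^\ast G$. This base change is obtained by applying $(\pi_A)_!$ to the base change of $\pi_A^\ast p^\ast\sigma$ along the transposed map. Since $\colim$ commutes with $(\pi_A)_!$, we may replace $\BB$ by $\BB_{/A}$ and assume $A=1$.

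Put $c=p(x)$. By Yoneda's lemma, the map $h(x)\to p^\ast G$ is the composite of the canonical map $h(x)\to p^\ast h(c)$ with the image under $p^\ast$ of a map $h(c)\to G$. Both $L$ and $p^\ast$ are left exact. We may therefore pull back $\sigma$ along $h(c)\to G$ and assume $G=h(c)$.

The presheaf $p^\ast h(c)$ classifies the right fibration $\I P\times_{\I C}\I C_{/c}\to\I P$. Because $p$ is a left fibration, $\I P\times_{\I C}\I C_{/c}$ is the $\BB$-category of arrows in $\I P$ whose target lies in the fibre of $p$ over $c$. That fibre is the $\BB$-groupoid $\mu_0(c)$. Taking targets thus defines a functor $\I P\times_{\I C}\I C_{/c}\to\mu_0(c)$, whose fibre over $x$ is $\I P_{/x}$. In terms of presheaves, we have found a pullback square
\[
\begin{tikzcd}
h(x)\arrow[r]\arrow[d]&p^\ast h(c)\arrow[d]\\
\diag(1)\arrow[r,"\diag(x)"]&\diag\mu_0(c).
\end{tikzcd}
\]
The map under consideration is therefore the pullback along $\diag(x)$ of $p^\ast\sigma$, viewed as a map over $\diag\mu_0(c)$. By (T4), its image under $\colim$ is the pullback of $\colim p^\ast\sigma$ along $x\colon1\to\mu_0(c)$. Finally, $\colim p^\ast\sigma\simeq\mu L\sigma$ is an equivalence.
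\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Choose a small set $\Sigma$ of maps that generates the localisation $\PSh_\BB(\I C)\to\XX$. Let $\YY\subset\PSh_\BB(\I P)$ consist of the objects that are local with respect to all base changes of the maps in $p^\ast\Sigma$ and of their iterated diagonals. By the main theorem of \cite{ABFJ}, $\YY$ is an $\infty$-topos and the inclusion has a left exact left adjoint $L'$. The functor $L'p^\ast$ inverts $\Sigma$. It therefore determines a geometric morphism $q\colon\YY\to\XX$ with $q^\ast L\simeq L'p^\ast$, and $g=fq$ satisfies $g^\ast\simeq L'\diag$.

Since $L$ and $p^\ast$ are left exact, every iterated diagonal of a map in $p^\ast\Sigma$ has the form $p^\ast\sigma$ with $L\sigma$ invertible. Lemma~\ref{lem:spread} and the adjunction $\colim\dashv\diag$ now show that $\diag$ takes values in $\YY$. Hence $g^\ast\simeq\diag$, and this functor has the left adjoint $g_!=\colim|_\YY$.

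The inclusion of $\YY$ preserves pullbacks, so the formula in (T3) follows from (T4). Thus $g$ is smooth. Comparing right adjoints gives $g_!L'\simeq\colim$. By \eqref{eq:mu} we obtain $g_!q^\ast L\simeq\colim p^\ast\simeq\mu L$ on global sections, and hence $g_!q^\ast\simeq\Gamma(\mu)$.
\end{proof}

\begin{corollary}\label{cor:spread}
The $\BB$-topos $\I X$ carries a distribution of full support if and only if some smooth surjection onto $\BB$ factors through $f$.
\end{corollary}

\begin{proof}
It remains to see that a smooth morphism $g$ is a surjection precisely if $g_!(1)\to1$ is a cover. If it is a cover, then $g_!g^\ast\simeq g_!(1)\times-$ is conservative, and so is $g^\ast$. Conversely, let $U$ be the image of $g_!(1)\to1$. The unit gives a map $1\to g^\ast U$, so $g^\ast$ inverts the monomorphism $U\to1$. If $g^\ast$ is conservative, then $U\simeq1$.
\end{proof}

\section{Descent}

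We prove Theorem~\ref{thm:A} in \S\,\ref{sec:proofA} and deduce Theorem~\ref{thm:B} in \S\,\ref{sec:proofB}. In \S\,\ref{sec:proofC} we apply Proposition~\ref{prop:key} with stable coefficients to obtain Theorem~\ref{thm:C}.

\subsection{Classification of descent morphisms}\label{sec:proofA}
We use the following form of the Barr--Beck theorem, dual to \cite[Corollary~4.7.5.3]{HA}. Let $\CC^\bullet$ be an augmented cosimplicial $\infty$-category with augmentation $G\colon\CC^{-1}\to\CC^0$. Suppose that $G$ is conservative, and that $G$-split cosimplicial objects have limits which $G$ preserves. Suppose also that the functors $d^0\colon\CC^n\to\CC^{n+1}$, $n\geq-1$, have right adjoints that satisfy the Beck--Chevalley condition with respect to all structure maps. Then $\CC^{-1}\simeq\lim_\Delta\CC^\bullet$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Condition (1) implies (2), since the projection $\lim_\Delta\LPr(\XX_\bullet)\to\LPr(\XX)$ is conservative.

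\emph{(2) implies (3).} Let $a$ be a map in $\Gamma\I D$ that becomes invertible in $\I X\otimes\I D$, and let $\ell\colon\I D\to\I D'$ universally invert $a$. By Proposition~\ref{prop:basechange}, the unit $\I D\to f_\ast f^\ast\I D$ inverts $a$. Hence so does every cocontinuous functor $\I D\to f_\ast\I E$ with $\I E\in\LPr(\XX)$. Thus $\map(\I D',f_\ast\I E)\to\map(\I D,f_\ast\I E)$ is an equivalence for all $\I E$, which means that $f^\ast\ell$ is an equivalence. By (2), $\ell$ is an equivalence, so $a$ is invertible.

\emph{(3) implies (5).} We apply Proposition~\ref{prop:key} with $\I N=\I X$ and $\I M=\Univ$, with $n$ and $m$ the final objects, and with $\GG$ a set that generates $\BB$ under colimits. By Lemma~\ref{lem:approx}, $\rho^\op$ is a filtered colimit of the functors $\Gamma\I C_i\to\Gamma(\I X\otimes\I C_i)$. These are conservative by (3), so $\rho$ is conservative.

Factor the resulting map $t\colon m'\to1$ as a cover $m'\onto U$ followed by a monomorphism $U\to1$. Then $\rho(U)\to\rho(1)$ is a monomorphism with a section, hence an equivalence. It follows that $U\simeq1$, so $t$ is a cover.

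Choose a cover $\bigsqcup_jG_j\onto m'$ with $G_j\in\GG$. For each $j$, the proposition provides a distribution $\mu_j$ and a map $G_j\to\mu_j(1)$. The distribution $\bigsqcup_j\mu_j$ therefore has full support, and Corollary~\ref{cor:spread} gives (5).

\emph{(5) implies (4).} Let $\mu$ be a distribution of full support and put $A=\mu(1)$. After replacing $\BB$ by $\BB_{/A}$, the diagonal of $A$ gives a section $s\colon1\to\mu(1)$. The composite
\[
\I X\simeq\I X_{/1}\xrightarrow{\ \mu\ }\Univ_{/\mu(1)}\xrightarrow{\ s^\ast\ }\Univ
\]
is cocontinuous, because colimits in $\Univ$ are universal. It also preserves the final object. As $\Univ$ is the free cocompletion of the point, it is a retraction of $\const$.

\emph{(4) implies (1).} The Beck--Chevalley conditions hold by Corollary~\ref{cor:BC}, and $\LPr(\BB)$ has all small limits. It remains to show that $f^\ast$ is conservative and preserves limits of $f^\ast$-split cosimplicial objects.

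The restriction functors along the covers $A\onto1$ and $f^\ast A\onto1$ are conservative and preserve limits. They intertwine $f^\ast$ with base change along $\XX_{/f^\ast A}\to\BB_{/A}$. We may therefore assume $A=1$. Then the identity of $\LPr(\BB)$ is a retract of $\I X\otimes-\simeq f_\ast f^\ast$, so $f^\ast$ is conservative. If $f^\ast\I D^\bullet$ is split, then $\I D^\bullet$ is a retract of the split cosimplicial object $f_\ast f^\ast\I D^\bullet$, whose limit is preserved by every functor. Hence $f^\ast\lim\I D^\bullet\to\lim f^\ast\I D^\bullet$ is a retract of an equivalence, and is thus an equivalence.
\end{proof}

\begin{example}\label{ex:closed}
Let $(T_j)$ be a family of closed subspaces of a topological space $T$, and let $f\colon\Shv(\bigsqcup_jT_j)\to\Shv(T)$ be the induced morphism. Then $f$ is pure if and only if the interiors of the $T_j$ cover $T$.

The condition is sufficient by part (5) of Theorem~\ref{thm:A}. Conversely, let $\mu$ be a distribution of full support, so that $\mu(1)\simeq\bigsqcup_j\mu(T_j)$ covers $T$. For $V_j=T\setminus T_j$ we have $V_j\times\mu(T_j)\simeq\mu(f^\ast V_j\times T_j)\simeq\varnothing$. Hence the image of $\mu(T_j)\to1$ is an open set contained in $T_j$.

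In particular, presentable categories do not descend along the proper surjection $[0,1]\sqcup[1,2]\to[0,2]$. Taking for the $T_j$ the points of $\mathbb R$, we find a non-invertible map in $\LPr(\Shv(\mathbb R))$ that becomes invertible after base change to every point.
\end{example}

\subsection{Descent for $\infty$-topoi}\label{sec:proofB}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition (4) of Theorem~\ref{thm:A} is stable under base change by Proposition~\ref{prop:topoi}. This proves the first claim.

Write $f_n\colon\XX_n\to\BB$ for the projection. Full faithfulness of $\LPr(\BB)\to\lim_\Delta\LPr(\XX_\bullet)$ means that
\begin{equation}\label{eq:tot}
\I D\simeq\lim_{n\in\Delta}(f_n)_\ast f_n^\ast\I D
\end{equation}
for every presentable $\I D$. If $\I D$ is the $\BB$-topos associated with $\YY\to\BB$, taking global sections and using Proposition~\ref{prop:topoi} gives the last claim.

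By the same proposition, $\LTop(-)$ is a subfunctor of $\LPr(-)$ on which base change is the fibre product. In view of Theorem~\ref{thm:A}, it remains to show that $f^\ast$ detects whether an object or a map of $\LPr(\BB)$ lies in $\LTop(\BB)$.

Suppose that $f^\ast\I D$ is an $\XX$-topos. Then each $f_n^\ast\I D$ is an $\XX_n$-topos, so each term of the diagram in \eqref{eq:tot} is a $\BB$-topos. The maps of the diagram are pushforwards of adjunction units at these topoi, so they are algebraic by Proposition~\ref{prop:topoi}. By (T1), the limit $\I D$ is a $\BB$-topos.

Finally, let $\varphi\colon\I Y\to\I Z$ be a cocontinuous functor between $\BB$-topoi such that $f^\ast\varphi$ is left exact. Then $\eta_{\I Z}\varphi\simeq(f_\ast f^\ast\varphi)\eta_{\I Y}$ is left exact. The unit $\eta_{\I Z}$ is left exact, and it is section-wise conservative by \eqref{eq:tot}. Hence $\varphi$ is left exact.
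\end{proof}

\subsection{The failure of descent along open surjections}\label{sec:proofC}
In this section $\BB=\Spc$. Fix a field $k$ and let $\MM$ be its derived $\infty$-category. Theorem~\ref{thm:C} relies on two lemmas.

\begin{lemma}\label{lem:boolean}
Let $\mathbb B$ be an atomless complete Boolean algebra. Then every colimit-preserving functor $\mu\colon\Shv(\mathbb B)\to\MM$ is zero.
\end{lemma}

\begin{proof}
Fix an integer $j$ and put $V(b)=H_j\mu(b)$ for $b\in\mathbb B$. Disjoint joins in $\mathbb B$ are coproducts in $\Shv(\mathbb B)$, so every partition $(b_i)$ of $1$ gives a decomposition $V(1)=\bigoplus_iV(b_i)$. The component of $v\in V(1)$ in $V(b)$ does not depend on the partition containing $b$; we denote it by $v_b$.

Suppose that $v\neq0$. Choose a maximal disjoint family of non-zero elements $b$ with $v_b=0$, and let $c$ be the complement of its join. Then $c\neq0$ since $v\neq0$, and by maximality $v_b\neq0$ whenever $0\neq b\leq c$. As $\mathbb B$ is atomless, $c$ has a partition into infinitely many non-zero elements. Thus $v$ has infinitely many non-zero components in a direct sum, which is impossible.

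Hence $\mu(1)=0$, and its summands $\mu(b)$ vanish too. The objects $b$ generate $\Shv(\mathbb B)$ under colimits, so $\mu=0$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $\NN$ be a presentable $\infty$-category such that every colimit-preserving functor $\NN\to\MM$ is zero. Then there is a non-zero presentable stable $\infty$-category $\CC$ with $\NN\otimes\CC\simeq0$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:key} to arbitrary $n\in\NN$ and $m\in\MM$, with $\GG=\{k[j]\}_{j\in\mathbb Z}$. By its second assertion, $t$ vanishes on homology. Since $k$ is a field, $t$ is null. By the first assertion, $\rho(m)$ is then a retract of the final object $\rho(0)$. Thus $n\boxtimes m$ is initial for all $n$ and $m$. The universal property of $\boxtimes$ now gives $\NN\otimes\MM^\op\simeq0$.

Let $(\CC_i)_{i\in I}$ be the diagram of Construction~\ref{constr:approx}. Each $\NN\otimes\CC_i$ is generated under colimits by a small set of objects. By Lemma~\ref{lem:approx}, there is therefore some $i'\geq i$ such that $\NN\otimes\CC_i\to\NN\otimes\CC_{i'}$ carries every object to the initial one. Starting from a pair $i_0=(\KK_0,R_0)$ with $k\in\KK_0$, iterate this to obtain $i_0\leq i_1\leq\cdots$, and let $i$ be the union of these pairs. By (P6) we have $\CC_i\simeq\colim_r\CC_{i_r}$ in $\LPr_\infty$. Hence $\NN\otimes\CC_i\simeq0$.

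Put $\CC=\CC_i\otimes\MM$. This $\infty$-category is stable, and $\NN\otimes\CC\simeq0$. Its objects are the limit-preserving functors $\CC_i^\op\to\MM$. The opposite of $\CC_i\to\MM^\op$ is such a functor and takes the value $k$, so $\CC$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemmas~\ref{lem:boolean} and~\ref{lem:zero}, there is a non-zero presentable stable $\infty$-category $\CC$ with $\XX\otimes\CC\simeq0$. Let $\YY$ be the $\infty$-category of pairs $(K,c)$ consisting of a space $K$ and a functor $c\colon K\to\CC$. It is an $\infty$-topos, and the inclusion $c\mapsto(\ast,c)$ of $\CC$ is fully faithful and preserves limits and weakly contractible colimits \cite[Corollary~5 and its proof, Example~7]{Hoy}. This inclusion therefore lifts to a colimit-preserving functor $\CC\to\YY_{1/}$. The projection $\YY\to\Spc$ is a left exact localisation with unit $(K,c)\to(K,0)$. It is not conservative because $\CC$ is non-zero, so $\YY\not\simeq\Spc$.

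Let $\ZZ$ be an $\infty$-topos over $\XX$, and let $\varphi\colon\YY\to\ZZ$ be an algebraic morphism. The $\infty$-category $\ZZ_{1/}$ is an $\XX$-module in $\LPr_\infty$. Hence the composite $\CC\to\YY_{1/}\to\ZZ_{1/}$ factors through $\XX\otimes\CC\simeq0$. In other words, $\varphi$ inverts $(\ast,c)\to(\ast,0)$ for every $c\in\CC$. The map $(K,c)\to(K,0)$ is a $K$-indexed colimit of such maps, so $\varphi$ inverts it too. Thus $\varphi$ factors uniquely through the localisation $\YY\to\Spc$.

It follows that the space of geometric morphisms $\ZZ\to\YY$ is contractible whenever $\ZZ$ admits a geometric morphism to $\XX$. By Yoneda's lemma, $\XX\times\YY\to\XX$ is an equivalence. Taking $\ZZ=\XX\times\YY$, we also see that the inverse image of the projection to $\YY$ factors through $\Spc$. It is therefore not conservative.
\end{proof}

\end{document}
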